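\documentclass[10pt,reqno,oneside]{amsproc}
\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\norm}[1]{\Vert#1\Vert}

\begin{document}

\title{A Short Proof of the Uniform Analytic Bound in the Mach Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jang, Kukavica, and Li proved that solutions of the non-isentropic Euler equations with analytic or Gevrey data obey an analytic or Gevrey bound that is uniform in the Mach number. We give a short proof of this theorem, based on one family of norms and one binomial sum. The bound holds on a time interval that does not depend on the initial radius of analyticity. We also deduce convergence to the incompressible flow in analytic and Gevrey norms, and show that for general data this convergence can only be local in space.
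\end{abstract}

\maketitle

\section{Introduction}\label{sec01}

As the Mach number $\epsilon$ tends to zero, a compressible flow separates into a slow incompressible motion and acoustic waves of speed $1/\epsilon$. To justify the limit, one first needs bounds that do not depend on~$\epsilon$. These are hardest to obtain for non-isentropic flows with general data. The acoustic waves then have size one and travel through a variable medium, so that a spatial derivative of the equations produces a commutator of size~$1/\epsilon$.

We recall the works closest to ours. In Sobolev spaces, isentropic flows and well-prepared data were treated in \cite{KM,Sch,U}, and general non-isentropic data by M\'etivier and Schochet~\cite{MS} and Alazard~\cite{A}. The uniform bound in analytic and Gevrey spaces is the main theorem of Jang, Kukavica, and Li~\cite{JKL1}, who extended it to exterior domains in~\cite{JKL2}. Li and Tan~\cite{LT} found a simpler argument for isentropic flows, where the singular commutator is absent. For non-isentropic flows in $\RR^3$, we know of no proof other than that of~\cite{JKL1}. It uses five analytic norms, each with a dissipative companion. It estimates in turn the entropy, the time derivative of the symmetrizer, a modified vorticity, the vorticity, the time derivatives, and the mixed derivatives, and a further family of norms handles the initial data.

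Our proof rests on three observations. First, the modified vorticity can be chosen so that every source term is an entire function of the solution and its first derivatives. One Banach algebra inequality then bounds all of them, and no coefficient has to be inverted in an analytic norm. Second, we take a weighted maximum over derivatives instead of a sum, and we let the radius decay like $e^{-Kt}$. The energy estimate of order $m$ loses a factor $m$, while integrating the weight in time gains $1/(Km)$, so dissipative norms are not needed. Third, the equations allow us to exchange time and space derivatives in either direction, with a constant that does not depend on the weight $\theta$ given to a time derivative. With $\theta$ large, one absorption bounds all mixed derivatives. With $\theta$ small, the same lemma bounds the initial data.

The underlying mechanism is not new. Combining estimates on $(\epsilon\partial_t)^m u$ and on a modified vorticity with div-curl regularity goes back to \cite{Sch,MS,A}, and the unequal weighting of time and space derivatives is from~\cite{JKL1}. Bounding each derivative by a shifted factorial is a classical form of the method of majorants \cite{L,F}; for the propagation of analyticity in hyperbolic systems, see~\cite{AM}.

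Section~\ref{sec02} fixes the notation, and Section~\ref{sec03} states the results and reduces the uniform bound to two lemmas. These are proven in Sections~\ref{sec04}--\ref{sec06}. Section~\ref{sec07} treats the limit $\epsilon\to0$. Like \cite{JKL1}, we start from the known uniform $H^5$ bound. Section~\ref{sec08} reproves it with the same tools, so that the uniform analytic bound depends only on classical local existence theory.

\section{Set-up}\label{sec02}

After the usual rescaling and the substitution $P=\bar Pe^{\epsilon p}$ for the pressure (cf.~\cite{MS,JKL1}), the Euler equations in $\RR^3$ for $u=(p,v)$ and the entropy $S$ become
\begin{equation}\label{EQ01}
  \PP u=0,\qquad DS=0,
\end{equation}
where $0<\epsilon\le1$ and
\begin{equation*}
  D=\partial_t+v\cdot\nabla,\qquad
  \PP=ED+\frac1\epsilon L,\qquad
  E=\begin{pmatrix}a&0\\0&rI_3\end{pmatrix},\qquad
  L=\begin{pmatrix}0&\dive\\\nabla&0\end{pmatrix}.
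\end{equation*}
The coefficients $a(S,y)$ and $r(S,y)$ are evaluated at $y=\epsilon u$. They are fixed positive functions on $\RR\times\RR^4$, which we assume to be entire, that is, sums of everywhere convergent power series. This includes the products $f(S)g(y)$ considered in~\cite{JKL1}. We write
\begin{equation*}
  U=(p,v,S),\qquad \partial_0=\epsilon\partial_t,\qquad
  \partial=(\partial_0,\partial_1,\partial_2,\partial_3),\qquad J=(U,\partial U).
\end{equation*}
The gradient $\nabla$ is spatial, and multiindices belong to $\mathbb N_0^4$ unless stated otherwise.

For fixed $\epsilon$, the system \eqref{EQ01} is symmetric hyperbolic. Hence data in $H^\infty=\bigcap_kH^k$ give rise to a unique maximal solution $U\in C^\infty([0,T^*),H^\infty)$, and $\norm{U}_{W^{1,\infty}}$ is unbounded if $T^*<\infty$ \cite[Theorems~2.1 and~2.2]{M}. All estimates are performed on this solution.

\section{The main results}\label{sec03}

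Fix $s\ge1$; the analytic case is $s=1$. We assume that the data $U_0^\epsilon$ satisfy
\begin{equation}\label{EQ02}
  \norm{U_0^\epsilon}_{H^5}\le M_0,\qquad
  \sum_{\beta\in\mathbb N_0^3}\norm{\partial_x^\beta U_0^\epsilon}_{L^2}
  \frac{\tau_0^{(|\beta|-3)_+}}{(|\beta|-3)_+!^s}\le M_0,
\end{equation}
for some $M_0,\tau_0>0$. We may and do take $\tau_0\le1$. The norm used in \cite{JKL1} is
\begin{equation*}
  \norm{U}_{A(\tau)}=\sum_{|\alpha|\ge1}\norm{\partial^\alpha U}_{L^2}
  \frac{\kappa^{(|\alpha|-\alpha_0-3)_+}\tau^{(|\alpha|-3)_+}}{(|\alpha|-3)_+!^s}.
\end{equation*}

\begin{Theorem}\label{T01}
Assume \eqref{EQ02}. There exist $\epsilon_0,T_0,M>0$, depending only on $M_0$, and $\tau_1\in(0,\tau_0]$, depending on $M_0$, $\tau_0$, and $s$, such that for $0<\epsilon\le\epsilon_0$ the solution exists on $[0,T_0]$ and
\begin{equation*}
  \norm{U^\epsilon(t)}_{A(\tau)}\le M,
  \qquad t\in[0,T_0],\quad \tau\in(0,\tau_1],\quad \kappa\in(0,1].
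\end{equation*}
\end{Theorem}

In particular, we may take $\tau=\tau(0)-Kt$, with $\tau(0)\le\tau_1$ and any $K>0$, for $t\le\min\{T_0,\tau(0)/(2K)\}$. This gives \cite[Theorems~3.1 and~9.1]{JKL1}.

The limit system is
\begin{equation}\label{EQ03}
  r(\bar S,0)(\partial_t\bar v+\bar v\cdot\nabla\bar v)+\nabla\pi=0,\qquad
  \dive\bar v=0,\qquad \partial_t\bar S+\bar v\cdot\nabla\bar S=0.
\end{equation}
Given $(v_0,S_0)$, its initial data are determined by
\begin{equation}\label{EQ04}
  \bar S(0)=S_0,\qquad \dive\bar v(0)=0,\qquad
  \curl\bigl(r(S_0,0)(\bar v(0)-v_0)\bigr)=0.
\end{equation}
For $\Omega\subseteq\RR^3$, let
\begin{equation*}
  \norm{f}_{X_\delta(\Omega)}=\sum_{\beta\in\mathbb N_0^3}
  \norm{\partial_x^\beta f}_{L^2(\Omega)}\frac{\delta^{(|\beta|-3)_+}}{(|\beta|-3)_+!^s}.
\end{equation*}
In the next statement, $a$ and $r$ depend on $u$ only through $p$, as they do for every equation of state.

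\begin{Theorem}\label{T02}
In addition to \eqref{EQ02}, assume that $(v_0^\epsilon,S_0^\epsilon)\to(v_0,S_0)$ in $H^3$ and that $|S_0^\epsilon|\le C|x|^{-1-\zeta}$ and $|\nabla S_0^\epsilon|\le C|x|^{-2-\zeta}$, for some $C,\zeta>0$. Let $\delta=\tau_1$, and let $\bar U=(0,\bar v,\bar S)$ be given by \eqref{EQ03}--\eqref{EQ04}. Then $\bar U\in L^\infty([0,T_0],X_\delta(\RR^3))$, and as $\epsilon\to0$,
\begin{enumerate}
\item[(i)] $U^\epsilon\to\bar U$ in $L^2([0,T_0],X_\delta(B))$ for every ball $B$;
\item[(ii)] $U^\epsilon\to\bar U$ in $C([0,T_0],X_\delta(\RR^3))$, provided $p_0^\epsilon\to0$ in $L^2$ and $\dive v_0=0$.
\end{enumerate}
\end{Theorem}

In \cite[Theorems~3.2 and~9.2]{JKL1}, the convergence is stated on all of $\RR^3$ for general data. Remark~\ref{R01} gives a counterexample to that form of the statement, so the localization in~(i) is necessary.

Our starting point is the Sobolev bound of \cite{MS,A}, in the form used in \cite[Remark~3.4]{JKL1}. A proof is included in Section~\ref{sec08}.

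\begin{Proposition}\label{P01}
There exist $\epsilon_1,T_0,M_1>0$, depending only on $M_0$, such that for $\epsilon\le\epsilon_1$ we have $T^*>T_0$ and $\norm{\partial^\alpha U}_{L^2}\le M_1$ on $[0,T_0]$ for $|\alpha|\le5$.
\end{Proposition}

This $T_0$ is the one in Theorem~\ref{T01}; we never shorten it. For $\theta>0$, $R\ge1$, and $n\in\mathbb N_0$, set
\begin{equation}\label{EQ05}
  Z=(\theta\partial_0,\partial_1,\partial_2,\partial_3),\qquad
  b_m=R^{(m-4)_+}(m-4)_+!^s,\qquad
  \norm{f}_n=\max_{|\alpha|\le n}\frac{\norm{Z^\alpha f}_{L^2}}{b_{|\alpha|}}.
\end{equation}
The norm is evaluated at a fixed time, and for vectors and matrices it is the maximum over the components. Since $n$ is finite, $\norm{J}_n$ is finite and continuous in $(t,R)$.

Constants $C$ and continuous increasing functions $Q\ge1$ may change from line to line. They may depend on $M_0$ and $\theta$, but not on $\epsilon$, $n$, $R$, $t$, $\tau_0$, $s$, or the parameter $K$ below.

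\begin{Lemma}\label{L01}
There exist $\theta\ge1$, $\epsilon_0\in(0,\epsilon_1]$, and $Q$, depending only on $M_0$, with the following property. Let $\epsilon\le\epsilon_0$, $n\ge5$, and $R=R(t)=R_0e^{Kt}$, where $R_0\ge K\ge1$. Then $N(t)=\sup_{[0,t]}\norm{J}_n$ satisfies
\begin{equation}\label{EQ06}
  N(t)\le Q(N(0))+K^{-1}Q(N(t)),\qquad t\in[0,T_0].
\end{equation}
\end{Lemma}

\begin{Lemma}\label{L02}
With these $\theta$ and $\epsilon_0$, there exist $C_1=C_1(M_0)$ and $R_1=R_1(M_0,\tau_0,s)\ge1/\tau_0$ such that $\norm{J(0)}_n\le C_1$ for all $n$, $R\ge R_1$, and $\epsilon\le\epsilon_0$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{T01} given Lemmas~\ref{L01} and~\ref{L02}]
With $Q$ from \eqref{EQ06}, let
\begin{equation*}
  M_2=C_1+Q(C_1)+2,\qquad K=Q(M_2),\qquad R_0=\max\{K,R_1\}.
\end{equation*}
Then $N(0)\le C_1$, and by \eqref{EQ06}, $N(t)\le M_2$ implies $N(t)\le M_2-1$. By continuity, $N\le M_2$ on $[0,T_0]$, for every $n$. Since $\theta\ge1$, we obtain
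\begin{equation}\label{EQ07}
  \norm{\partial^\alpha U(t)}_{L^2}\frac{\tau_1^{(|\alpha|-3)_+}}{(|\alpha|-3)_+!^s}
  \le C2^{-|\alpha|},\qquad\text{where }\tau_1=\frac1{2R(T_0)}.
\end{equation}
It remains to sum over $\alpha$.
\end{proof}

\section{Product and commutator estimates}\label{sec04}

All the combinatorics needed for the proof is in the following lemma.

\begin{Lemma}\label{L03}
Let $n\ge4$ and $1\le|\alpha|=m\le n$. With a universal constant $C$,
\begin{align}
  \norm{fg}_n&\le C\norm{f}_n\norm{g}_n,\label{EQ08}\\
  \norm{[Z^\alpha,f]Z_ig}_{L^2}&\le Cmb_m\norm{g}_n\max_{l:\,\alpha_l\neq0}\norm{Z_lf}_n,
  \qquad 0\le i\le3,\label{EQ09}\\
  \norm{[Z^\alpha,f]g}_{L^2}&\le CR^{-1}b_m\norm{Zf}_{n-1}\norm{g}_{n-1},
  \qquad\text{if }m\ge5.\label{EQ10}
\end{align}
\end{Lemma}

\begin{proof}
We claim that for $0\le m\le n$,
\begin{equation}\label{EQ11}
  \Sigma_m(f,g):=\sum_{j=0}^m\binom mj\max_{|\beta|=j,\,|\gamma|=m-j}
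  \norm{Z^\beta f\,Z^\gamma g}_{L^2}\le Cb_m\norm{f}_n\norm{g}_n.
\end{equation}
By symmetry, it suffices to treat the terms with $j\le m/2$. For these, $j+2\le n$, and $H^2\subset L^\infty$ gives $\norm{Z^\beta f}_{L^\infty}\le Cb_{j+2}\norm{f}_n$. Also, $(j-2)_++(m-j-4)_+\le(m-4)_+$, so the ratio $b_{j+2}b_{m-j}/b_m$ is largest when $R=s=1$. Therefore,
\begin{equation*}
  \binom mj\frac{b_{j+2}b_{m-j}}{b_m}
  \le\frac{(j-2)_+!}{j!}\,\frac{(m-j-4)_+!}{(m-j)!}\,\frac{m!}{(m-4)_+!}
  \le\frac{C(m+1)^4}{(j+1)^2(m-j+1)^4}\le\frac{C}{(j+1)^2},
\end{equation*}
and \eqref{EQ11} follows by summing in $j$.

Since $\sum_{|\beta|=j}\binom\alpha\beta=\binom mj$, the Leibniz rule gives $\norm{Z^\alpha(fg)}_{L^2}\le\Sigma_m(f,g)$, and thus \eqref{EQ08}. In a commutator, the term $j=0$ is absent, so at least one $Z_l$ with $\alpha_l\ne0$ falls on $f$. As $\binom mj\le m\binom{m-1}{j-1}\le m\binom m{j-1}$, the left sides of \eqref{EQ09} and \eqref{EQ10} are at most
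\begin{equation*}
  m\sum_{l:\,\alpha_l\ne0}\Sigma_m(Z_lf,g)
  \qquad\text{and}\qquad
  m\sum_{l:\,\alpha_l\ne0}\Sigma_{m-1}(Z_lf,g),
\end{equation*}
respectively. We conclude by \eqref{EQ11} and by $mb_{m-1}\le5b_m/R$, valid for $m\ge5$.
\end{proof}

Call a function \emph{admissible} if it equals $F(\epsilon,J)$, where $F$ is an entire function determined by $a$ and $r$, with $F(\epsilon,0)=0$. Sums of admissible functions are admissible, and so are their products with entire functions of $(\epsilon,J)$. If $h$ is an entire function of $(\epsilon,U)$, then $\partial h$ is admissible. Applying \eqref{EQ08} to each monomial in the power series of $F$, we get
\begin{equation}\label{EQ12}
  \norm{F(\epsilon,J)}_n\le Q(\norm{J}_n),\qquad n\ge4.
\end{equation}

\section{Estimates on the solution}\label{sec05}

\subsection{The energy estimate}
Let
\begin{equation*}
  \omega=r\curl v+r_S\nabla S\times v,\qquad W=(\omega,\nabla S),
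\end{equation*}
where subscripts on $r$ and $E$ denote partial derivatives in $(S,y)$. Thus $\omega$ is $\curl(rv)$ without the term in which the derivative falls on~$\epsilon u$.

\begin{Lemma}\label{L04}
The functions $W$, $\partial_tE$, $DW$, and $\PP\partial_0u$ are admissible.
\end{Lemma}

\begin{proof}
Clearly, $W$, $\partial_tS=-v\cdot\nabla S$, and $\epsilon Du=\partial_0u+\epsilon v\cdot\nabla u$ are admissible. For $h=h(S,\epsilon u)$ with $h$ entire, so are $\partial_th=h_S\partial_tS+h_y\cdot\partial_0u$ and $Dh$. Differentiating \eqref{EQ01}, we find that
\begin{equation*}
  \PP\partial_0u=-(\partial_tE)\,\epsilon Du-E(\partial_0v\cdot\nabla)u
  \qquad\text{and}\qquad
  D\partial_jS=-\partial_jv\cdot\nabla S
\end{equation*}
are admissible. Finally, the curl of $rDv=-\nabla p/\epsilon$ reads
\begin{equation*}
  r\curl Dv+r_S\nabla S\times Dv=-\sum_kr_{y_k}\nabla u_k\times\epsilon Dv,
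\end{equation*}
from where
\begin{equation*}
  D\omega=(Dr)\curl v+r[D,\curl]v+D(r_S\nabla S)\times v-\sum_kr_{y_k}\nabla u_k\times\epsilon Dv.
\end{equation*}
Since $[D,\curl]v$ is quadratic in $\nabla v$, each term on the right is admissible.
\end{proof}

The next lemma covers all derivatives of $W$ and the pure time derivatives of $u$. It does not use Proposition~\ref{P01}.

\begin{Lemma}\label{L05}
For $n\ge4$, $|\alpha|=m\le n$, and almost every $t\in[0,T^*)$,
\begin{equation*}
  \Bigl|\frac d{dt}\norm{Z^\alpha W}_{L^2}\Bigr|
  +\Bigl|\frac d{dt}\norm{E^{1/2}Z_0^m\partial_0u}_{L^2}\Bigr|
  \le(m+1)b_mQ(\norm{J}_n).
\end{equation*}
\end{Lemma}

\begin{proof}
As $L$ is skew-symmetric, we have
\begin{equation}\label{EQ13}
  \frac d{dt}\int Ef\cdot f
  =\int\Bigl(\partial_tE+\sum_{j=1}^3\partial_j(v_jE)\Bigr)f\cdot f+2\int\PP f\cdot f.
\end{equation}
The same identity holds with $E$ and $\PP$ replaced by $I$ and $D$. The matrix in parentheses and $E^{\pm1}$ are bounded in $L^\infty$ by $Q(\norm{J}_n)$. It thus suffices to bound the $L^2$ norms of
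\begin{align*}
  DZ^\alpha W&=Z^\alpha DW-\sum_{j=1}^3[Z^\alpha,v_j]Z_jW,\\
  \PP Z_0^m\partial_0u&=Z_0^m\PP\partial_0u-\sum_{j=1}^3[Z_0^m,v_jE]Z_j\partial_0u
  -\Bigl[Z_0^m,\frac{E}{\theta\epsilon}\Bigr]Z_0\partial_0u
\end{align*}
by $(m+1)b_mQ(\norm{J}_n)$. This follows from Lemma~\ref{L04}, \eqref{EQ09}, and \eqref{EQ12}. In particular, the last commutator is not singular, because \eqref{EQ09} involves only $Z_0(E/(\theta\epsilon))=\partial_tE$, which is admissible.
\end{proof}

\subsection{Exchange of space and time derivatives}
The point of the next statement is that $C_0$ does not depend on~$\theta$.

\begin{Lemma}\label{L06}
There exist $C_0\ge1$ and $\epsilon_0\in(0,\epsilon_1]$, depending only on $M_0$, such that for $\theta>0$, $n\ge5$, $\epsilon\le\epsilon_0$, and $t\in[0,T_0]$,
\begin{align}
  \norm{U}_n&\le\Lambda,\label{EQ14}\\
  \norm{\partial_0U}_n&\le C_0\norm{\nabla U}_n+\Lambda,\label{EQ15}\\
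  \norm{\nabla U}_n&\le C_0\bigl(\norm{\partial_0u}_n+\norm{W}_n\bigr)+\Lambda,\label{EQ16}
\end{align}
where $\Lambda=C+R^{-1}Q(\norm{J}_{n-1})$.
\end{Lemma}

\begin{proof}
By Proposition~\ref{P01}, $\norm{J}_4\le C$, so we only need to consider $Z^\alpha$ with $5\le|\alpha|=m\le n$. Since $\partial U$ is a part of $J$, we have $\norm{Z^\alpha U}_{L^2}\le Cb_{m-1}\norm{J}_{n-1}$, which gives \eqref{EQ14}. Next, the left sides of
\begin{equation*}
  E(\partial_0+\epsilon v\cdot\nabla)u+Lu=0,\qquad
  (\partial_0+\epsilon v\cdot\nabla)S=0,\qquad
  r\curl v+r_S\nabla S\times v=\omega
\end{equation*}
are linear in $\partial U$, with coefficients that are entire in $(\epsilon,U)$. By \eqref{EQ10} and \eqref{EQ12}, the function $\tilde U=(\tilde p,\tilde v,\tilde S)=Z^\alpha U$ therefore satisfies
\begin{align*}
  E(\partial_0+\epsilon v\cdot\nabla)\tilde u+L\tilde u&=e_1,\\
  (\partial_0+\epsilon v\cdot\nabla)\tilde S&=e_2,\\
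  r\curl\tilde v+r_S\nabla\tilde S\times v&=Z^\alpha\omega+e_3,
\end{align*}
where $\tilde u=(\tilde p,\tilde v)$ and $\norm{e_i}_{L^2}\le b_m\Lambda$. The coefficients here, as well as $E^{-1}$, are bounded in $L^\infty$ in terms of $M_1$ alone. Solving the first two equations for $\partial_0\tilde U$ gives \eqref{EQ15}. The first and third equations, together with the identity
\begin{equation}\label{EQ17}
  \norm{\nabla\tilde u}_{L^2}^2=\norm{L\tilde u}_{L^2}^2+\norm{\curl\tilde v}_{L^2}^2
\end{equation}
and the fact that $\nabla\tilde S$ is a part of $Z^\alpha W$, give
\begin{equation*}
  \norm{\nabla\tilde U}_{L^2}\le C'\bigl(\norm{\partial_0\tilde u}_{L^2}
  +\epsilon\norm{\nabla\tilde u}_{L^2}+\norm{Z^\alpha W}_{L^2}+b_m\Lambda\bigr),
\end{equation*}
with $C'=C'(M_1)$. For $\epsilon\le1/(2C')$, this implies \eqref{EQ16}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L01}]
Take $\epsilon_0$ from Lemma~\ref{L06} and $\theta=2C_0$, and let
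\begin{equation*}
  Y=\norm{W}_n+\max_{m\le n}b_m^{-1}\norm{Z_0^m\partial_0u}_{L^2}.
\end{equation*}
If $\alpha_j\neq0$ for some $j\in\{1,2,3\}$, then $Z^\alpha\partial_0u=\theta^{-1}Z^\beta\partial_ju$ for some $\beta$ with $|\beta|=|\alpha|$. Hence
\begin{equation*}
  \norm{\partial_0u}_n+\norm{W}_n\le Y+\theta^{-1}\norm{\nabla U}_n.
\end{equation*}
Inserting this in \eqref{EQ16} and absorbing, we get $\norm{\nabla U}_n\le2C_0Y+2\Lambda$. By \eqref{EQ14}, \eqref{EQ15}, and $R\ge K$,
\begin{equation}\label{EQ18}
  \norm{J(t)}_n\le CY(t)+C+K^{-1}Q(N(t)).
\end{equation}
The terms of $Y$ of order $m\le4$ are bounded by $C$, by Proposition~\ref{P01} and \eqref{EQ12}. For $m\ge5$, we have $db_m/dt=K(m-4)b_m$, and thus
\begin{equation*}
  \int_0^t(m+1)b_m\,dt'\le\frac6Kb_m(t).
\end{equation*}
We integrate Lemma~\ref{L05} in time and divide by $b_m(t)\ge b_m(0)$. Since $\norm{E^{\pm1}}_{L^\infty}\le C$, this yields
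\begin{equation*}
  Y(t)\le C+CY(0)+K^{-1}Q(N(t)).
\end{equation*}
As $Y(0)\le Q(N(0))$ by \eqref{EQ12} and $N$ is nondecreasing, \eqref{EQ06} follows from \eqref{EQ18}.
\end{proof}

\section{The norm of the initial data}\label{sec06}

We now use Lemma~\ref{L06} in the opposite direction.

\begin{proof}[Proof of Lemma~\ref{L02}]
We work at $t=0$, first with the weight $\theta'=1/(2C_0)$ in place of $\theta$. Let $R\ge6^s\tau_0^{-3}$ and $|\alpha|=m$. If $\alpha_0=0$, then $\norm{Z^\alpha\partial_jU}_{L^2}\le M_0b_m$ for $j=1,2,3$. This follows from \eqref{EQ02}, since $(m-2)!\le6^{m-4}(m-4)!$ and $m-2\le3(m-4)$ for $m\ge5$. If $\alpha_0\ne0$, then $Z^\alpha\partial_jU=\theta'Z^\beta\partial_0U$ with $|\beta|=m$. Hence
\begin{equation*}
  \norm{\nabla U}_n\le M_0+\theta'\norm{\partial_0U}_n.
\end{equation*}
Inserting this in \eqref{EQ15}, absorbing, and using \eqref{EQ14}, we obtain
\begin{equation*}
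  \norm{J}_n\le C_2+R^{-1}Q(\norm{J}_{n-1}),\qquad n\ge5,
\end{equation*}
where $C_2=C_2(M_0)$ is chosen so that also $\norm{J}_4\le C_2$. For $R=R':=\max\{6^s\tau_0^{-3},Q(C_2+1)\}$, induction gives $\norm{J}_n\le C_2+1$ for all $n$.

Passing from $\theta'$ to $\theta$ multiplies $Z^\alpha$ by at most $\mu^4\mu^{(m-4)_+}$, where $\mu=\theta/\theta'$. The lemma thus holds with $C_1=\mu^4(C_2+1)$ and $R_1=\mu R'$.
\end{proof}

This completes the proof of Theorem~\ref{T01}.

\section{The Mach limit}\label{sec07}

As in \cite{JKL1}, we rely on the following case of \cite[Theorem~1.4]{MS}. Suppose that solutions $U^\epsilon$ of \eqref{EQ01} are bounded in $C([0,T_0],H^3)$, and that $(v_0^\epsilon,S_0^\epsilon)$ satisfy the convergence and decay assumptions of Theorem~\ref{T02}. Then $U^\epsilon\to\bar U=(0,\bar v,\bar S)$ in $L^2([0,T_0],L^2_{\rm loc})$. Here $(\bar v,\bar S)$ is the unique solution of \eqref{EQ03}--\eqref{EQ04} in $C([0,T_0],H^3)$, with $\nabla\pi\in C([0,T_0],H^2)$. We pass to analytic norms by dominated convergence, as in~\cite{JKL2}.

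\begin{proof}[Proof of Theorem~\ref{T02}]
By weak lower semicontinuity, the spatial derivatives of $\bar U$ satisfy \eqref{EQ07}. Hence $\bar U$ is bounded in $X_\delta(\RR^3)$, and the terms of the series $\norm{U^\epsilon-\bar U}_{X_\delta(\Omega)}$ are at most $C2^{-|\beta|}$, uniformly in $\epsilon$ and $t$. It is therefore enough to prove that each term tends to zero, in $L^2(0,T_0)$ for (i) and uniformly for (ii). For $\Omega=B$ and $\Omega=\RR^3$, the inequality
\begin{equation*}
  \norm{f}_{H^m(\Omega)}^2\le C_{m,\Omega}\norm{f}_{L^2(\Omega)}\norm{f}_{H^{2m}(\Omega)}
\end{equation*}
reduces this to the term $\beta=0$. This proves (i).

In case (ii), we have $\bar v(0)=v_0$, so $U_0^\epsilon\to\bar U(0)$ in $L^2$. Since $\bar u=(0,\bar v)$ satisfies $L\bar u=0$,
\begin{equation*}
  |\PP(u^\epsilon-\bar u)|+|D(S^\epsilon-\bar S)|=|ED\bar u|+|D\bar S|
  \le G:=C\bigl(|\partial_t\bar U|+|\nabla\bar U|\bigr),
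\end{equation*}
where $G\in L^2([0,T_0]\times\RR^3)$ does not depend on $\epsilon$. By \eqref{EQ13} and the Gronwall lemma,
\begin{equation*}
  \sup_{[0,T_0]}\norm{U^\epsilon-\bar U}_{L^2}^2
  \le C\norm{U_0^\epsilon-\bar U(0)}_{L^2}^2+C\int_0^{T_0}\!\!\int_{\RR^3}G\,|U^\epsilon-\bar U|.
\end{equation*}
The part of the integral over a ball tends to zero by (i), and the rest is uniformly small when the ball is large. This proves (ii).
\end{proof}

\begin{Remark}\label{R01}
The ball in (i) cannot be replaced by $\RR^3$, since the acoustic waves carry their energy to infinity. Take $p_0=e^{-|x|^2}$, $v_0=0$, and $S_0=0$. The assumptions of Theorem~\ref{T02} hold for a suitable $M_0$, with $S^\epsilon=0$ and $\bar U=0$. For $j=1,2,3$,
\begin{equation*}
  \PP\partial_ju=-\sum_k(\partial_ju_k)E_{y_k}\,\epsilon Du-E(\partial_jv\cdot\nabla)u,
\end{equation*}
so $|\PP\partial_ju|\le C|\nabla u|$ by Proposition~\ref{P01}. By \eqref{EQ13}, the quantity $\phi=\sum_j\int E\partial_ju\cdot\partial_ju$ satisfies $\phi'\ge-C\phi$. Hence $\norm{\nabla u^\epsilon(t)}_{L^2}\ge1/C$ on $[0,T_0]$, uniformly in $\epsilon$, and $\nabla U^\epsilon$ does not converge to $\nabla\bar U$ in $L^2([0,T_0]\times\RR^3)$.
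\end{Remark}

\section{The Sobolev bound}\label{sec08}

For completeness, we derive Proposition~\ref{P01} from Lemma~\ref{L05}, following the argument of \cite{MS,A}.

\begin{proof}[Proof of Proposition~\ref{P01}]
Take $\theta=R=1$, so that $\norm{f}_n=\max_{|\alpha|\le n}\norm{\partial^\alpha f}_{L^2}$ for $n\le5$, and $\norm{J}_4=\norm{U}_5$. For $t<\min\{1,T^*\}$, let $N(t)=\sup_{[0,t]}\norm{U}_5$. The equations have the form $\partial_0U=\sum_{j=1}^3B_j(\epsilon,U)\partial_jU$, with $B_j$ smooth up to $\epsilon=0$. Differentiating them and using the Sobolev inequality gives $N(0)\le C$.

Call a quantity \emph{controlled} if it is at most $C+(t+\epsilon)Q(N(t))$. Sums and products of controlled quantities are controlled. So is a continuous increasing function of one, by the mean value theorem applied to a smooth majorant.

By Lemma~\ref{L05}, $\norm{W}_4$ is controlled. Since $\partial_tS$ is admissible, so are $\norm{S}_{L^2}$ and $\norm{\partial_0S}_4=\epsilon\norm{\partial_tS}_4$, and hence $\norm{(S,\epsilon u)}_5$. By the chain rule and the Sobolev inequality,
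\begin{equation*}
  \norm{E^{\pm1}}_{L^\infty},\qquad \norm{\partial E}_4,\qquad
  \norm{\omega/r}_4,\qquad \norm{r_S\nabla S/r}_4
\end{equation*}
are then controlled. Now \eqref{EQ13} with $f=u$ and Lemma~\ref{L05} show that $\norm{\partial_0^ku}_{L^2}$ is controlled for $0\le k\le5$.

If $|\beta|+|\gamma|=m\le4$, then $\norm{\partial^\beta f\,\partial^\gamma g}_{L^2}\le C\norm{f}_4\norm{g}_m$, as one sees by placing the first factor in $L^\infty$ when $|\beta|\le2$ and the second one otherwise. We apply $\partial^\alpha$, where $|\alpha|=m\le4$, to
\begin{equation*}
  Lu=-E\partial_0u-\epsilon E(v\cdot\nabla)u,\qquad
  \curl v=\omega/r-(r_S\nabla S/r)\times v,
\end{equation*}
and use \eqref{EQ17}. With a controlled $\Gamma\ge1$, we obtain
\begin{equation*}
  \norm{\nabla\partial^\alpha u}_{L^2}
  \le\Gamma\bigl(1+\norm{\partial_0\partial^\alpha u}_{L^2}+\norm{u}_m\bigr).
\end{equation*}
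At most $m+1$ applications of this inequality reduce any derivative of order $m+1$ to $\partial_0^{m+1}u$. Thus $\norm{u}_{m+1}$ is controlled if $\norm{u}_m$ is, and induction gives
\begin{equation*}
  N(t)\le C+(t+\epsilon)Q(N(t)),
\end{equation*}
where we may assume $C\ge N(0)$. Choose $T_0,\epsilon_1\in(0,1)$ so that $(T_0+\epsilon_1)Q(C+2)\le1$. By continuity, $N(t)\le C+1$ whenever $\epsilon\le\epsilon_1$, $t\le T_0$, and $t<T^*$. The continuation criterion then gives $T^*>T_0$.
\end{proof}

\end{document}
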